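\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FS}{\mathcal{FS}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\fr}{\operatorname{fr}}

\begin{document}

\title{A nerve argument for the bond thickenings of the boundary of Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\partial\FS$ be the simplicial boundary of Outer space in rank $n$, and let $C'$ be the complex obtained from it by adding the closed simplices of all graphs that are not $3$-edge connected. Br\"uck proved that the pair $(C',\partial\FS)$ is $(2n-3)$-connected. We give a short, self-contained proof. It covers the added simplices by the stars of separating spheres and of separating pairs of spheres. The part of the nerve that lies over a given graph is a cone, unless that graph is a $\theta$-graph. One argument handles both $1$-bonds and $2$-bonds. For $n\geq 3$, it shows that $C'$ arises from $\partial\FS$, up to homotopy, by attaching $(n-1)!$ cells of dimension $2n-2$ for each marked $\theta$-graph.
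\end{abstract}

\section{Introduction}

\subsection{Motivation and main result}

Fix $n\geq 2$. Culler--Vogtmann's Outer space \cite{CV} is an open subset of the free splitting complex $\FS$ of the free group $F_n$. Its complement is a subcomplex $\partial\FS$, the simplicial boundary, which is an $\Out(F_n)$-counterpart of the rational Tits building. Br\"uck--Gupta \cite{BG} proved that $\partial\FS$ is $(n-2)$-connected and has the homotopy type of a complex of dimension $2n-3$. One would like to know whether it is a wedge of $(2n-3)$-spheres. This question is modelled on Rognes's connectivity conjecture, which was recently shown to fail for some quadratic number rings \cite{BMP2}. The version for $\Aut(F_n)$ has a positive answer by work of Br\"uck--Miller--Piterman \cite{BMP1}.

As a step towards this question, Br\"uck \cite{Br} introduced two intermediate complexes
\[
\partial\FS\subseteq C\subseteq C'\subseteq\FS .
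\]
One obtains $C$ from $\partial\FS$ by adding all graphs that are not $2$-edge connected and all their faces. One obtains $C'$ in the same way from the graphs that are not $3$-edge connected. The purpose of this article is to give a simpler proof of his main result.

\begin{theorem}[{\cite[Theorem 1.1]{Br}}]\label{thm:main}
For every $n\geq2$, the pair $(C',\partial\FS)$ is $(2n-3)$-connected. That is, the inclusion is bijective on $\pi_i$ for $i<2n-3$ and surjective on $\pi_{2n-3}$.
\end{theorem}

We also recover the finer information of \cite[Theorem 3.1 and Proposition 8.1]{Br}, in the following form. A \emph{$\theta$-graph} consists of two vertices joined by $n+1$ edges. Let $\Theta$ be the set of simplices of $C'$ whose graph is a $\theta$-graph. By Lemma~\ref{lem:dictionary} below, $\Theta$ consists of all marked $\theta$-graphs if $n\geq3$, and it is empty if $n=2$.

\begin{theorem}\label{thm:cells}
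The complex $C$ deformation retracts onto $\partial\FS$. The complex $C'$ is homotopy equivalent, relative to $\partial\FS$, to a complex obtained from $\partial\FS$ by attaching $(n-1)!$ cells of dimension $2n-2$ for each element of $\Theta$.
\end{theorem}

The only facts about $\FS$ that we take from the literature are the standard descriptions of dual graphs and links, stated as (S1) and (S2) in Section~\ref{sec:spheres}.

\subsection{Connection to earlier work}

These theorems have predecessors in the theory of the commutative graph complex. Its homology is unchanged if one discards graphs with cut vertices (Conant--Gerlits--Vogtmann \cite{CGV}). In rank at least three, one may also discard graphs with multiple edges (Willwacher--\v{Z}ivkovi\'c \cite{WZ}) and graphs with $2$-vertex cuts (Willwacher \cite{Wi}, using SPQR trees). Chan--Galatius--Payne \cite{CGP} proved the related result that the closure of the bridge locus in the tropical moduli space is contractible.

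Following \cite{CGV}, Br\"uck filters $C$ by the number of separating edges. He filters $C'$ by the number of edges that lie in a $2$-bond of some blow-up of the graph, and he uses a third filtration for the resulting upper intervals. Much of \cite[Sections 5--7]{Br} is devoted to how this set of edges changes under collapses and blow-ups. Our proof does not use this set or these filtrations. The new step is to treat a whole bond as a single vertex of an auxiliary complex. Whether a set of spheres is a bond does not depend on the sphere system that contains it, so there is nothing to keep track of.

Several ingredients come from earlier work, although we prove all of them here.
\begin{itemize}
\item Cutting off one component at a vertex cut gives a cone point in \cite[Lemma 2.1]{CGV} and in \cite[Lemmas 7.7 and 7.15]{Br}. A similar role is played by a leaf of the SPQR tree in \cite{Wi}.
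\item The case $k=1$ of Lemma~\ref{lem:dictionary} contains \cite[Lemma 3.2]{Br}, and the pairs of spheres in the case $k=2$ appear in \cite[Section 7.2]{Br}. The case $k=2$ of Lemma~\ref{lem:adding} is a special case of \cite[Lemma 5.8]{Br}.
\item Lemma~\ref{lem:trees} is due to Vogtmann \cite{Vo}; see also Robinson--Whitehouse \cite{RW}.
\item Comparing two complexes through an incidence relation is a standard technique that goes back to Dowker \cite{Do}; see \cite[Section 10]{Bj}. The language of separations is Tutte's \cite{Tu}.
\end{itemize}

\subsection{Structure of the proof}

Write $C_0=\partial\FS$, $C_1=C$ and $C_2=C'$. For $k=1,2$, the complex $C_k$ is the union of $C_{k-1}$ and the stars of the $k$-bonds, which are the minimal separating systems of $k$ spheres. We prove two statements about this cover.
\begin{enumerate}
\item Adding a $k$-bond to a simplex of $C_{k-1}$ never leads out of $C_{k-1}$ (Section~\ref{sec:bonds}).
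\item The $k$-bonds compatible with a simplex of $C_k\setminus C_{k-1}$ form a cone, except over a $\theta$-graph, where they form a wedge of $(n-3)$-spheres (Section~\ref{sec:nerve}).
\end{enumerate}
In Section~\ref{sec:finish}, we add one new vertex for each $k$-bond. By the first statement, this does not change the homotopy type of the pair $(C_k,C_{k-1})$. By the second, only the $\theta$-graphs contribute to the homotopy type of the enlarged pair. Section~\ref{sec:equiv} treats equivariance and is not needed for the two theorems.

\section{Definitions}

\subsection{Graphs}

Graphs are finite and may have loops and multiple edges. Let $G$ be a connected graph with geometric realisation $|G|$. A vertex $v$ is a \emph{cut vertex} if $|G|-v$ is disconnected.

For $A\subseteq E(G)$, put $A^c=E(G)\setminus A$. The \emph{frontier} $\fr(A)$ is the set of vertices incident with both an edge of $A$ and an edge of $A^c$. We call $A$ a \emph{$k$-separation} if
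\[
|\fr(A)|=k\quad\text{and}\quad |A|,\,|A^c|\geq k .
\]
Thus $G$ has a cut vertex if and only if it has a $1$-separation. Two sets of edges $A$ and $A'$ \emph{cross at} a vertex $v$ if each of $A\cap A'$, $A\cap A'^c$, $A^c\cap A'$ and $A^c\cap A'^c$ contains an edge incident with $v$. In that case, $v\in\fr(A)\cap\fr(A')$.

We use two elementary observations.
\begin{itemize}
\item[(G1)] A connected subset of $|G|$ that meets both an edge of $A$ and an edge of $A^c$ contains a vertex of $\fr(A)$. Indeed, the closed subgraphs formed by $A$ and $A^c$ cover $|G|$ and intersect in $\fr(A)$.
\item[(G2)] If $G$ has no cut vertex and $v\neq w$ are vertices, then every component of $|G|-\{v,w\}$ has both $v$ and $w$ in its closure. Indeed, a component adjacent only to $v$, say, would make $v$ a cut vertex.
\end{itemize}

\subsection{Simplicial topology}

All simplicial complexes contain the empty simplex, and we regard $\{\emptyset\}$ as the sphere $S^{-1}$. A wedge of zero spheres is a point. Our topological tool is the following standard gluing lemma.

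\begin{lemma}\label{lem:gluing}
Let $P$ and $Q$ be finite-dimensional simplicial complexes, and let $P'\subseteq P$ and $P\subseteq Y\subseteq P*Q$ be subcomplexes. Put
\[
Y'=Y\cap(P'*Q)\qquad\text{and}\qquad Y_\sigma=\{\beta\in Q\mid \sigma*\beta\in Y\}\quad\text{for }\sigma\in P .
\]
Suppose that there is a $d$ such that for every $\sigma\in P\setminus P'$, the complex $Y_\sigma$ is homotopy equivalent to a wedge of $m_\sigma\geq0$ spheres of dimension $d-\dim\sigma-1$. Then $Y$ is homotopy equivalent, relative to $Y'$, to a complex obtained from $Y'$ by attaching $m_\sigma$ cells of dimension $d$ for each such $\sigma$. In particular, if all these $Y_\sigma$ are contractible, then $Y$ deformation retracts onto $Y'$.
\end{lemma}

\begin{proof}
Build $Y$ from $Y'$ by adding the complexes $\sigma*Y_\sigma$, for $\sigma\in P\setminus P'$, in order of increasing $\dim\sigma$. Each of them is glued along $\partial\sigma*Y_\sigma$, and topologically it is the cone on this subcomplex. As $\partial\sigma$ is a sphere of dimension $\dim\sigma-1$, the join $\partial\sigma*Y_\sigma$ is homotopy equivalent to a wedge of $m_\sigma$ spheres of dimension $d-1$. Coning it off therefore amounts to attaching $m_\sigma$ cells of dimension $d$. By cellular approximation, their attaching maps can be moved off the $d$-cells attached earlier.
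\end{proof}

\subsection{Complexes of sphere systems}\label{sec:spheres}

Let $M$ be the connected sum of $n$ copies of $S^1\times S^2$. The vertices of $\FS$ are the isotopy classes of embedded $2$-spheres in $M$ that do not bound balls. Its simplices, the \emph{sphere systems}, are the sets of classes with disjoint representatives. It has dimension $3n-4$. We call $\sigma,\tau\in\FS$ \emph{compatible} if $\sigma\cup\tau\in\FS$. The star $\st(\tau)$ is the subcomplex of all systems compatible with $\tau$.

Cutting $M$ along $\sigma$ gives pieces $M_v$. They are indexed by the vertices $v$ of the \emph{dual graph} $\Gamma(\sigma)$, whose edges we identify with the spheres of $\sigma$. The subcomplex $\partial\FS$ consists of the systems for which some piece is not simply connected. The following facts are standard; see \cite[Appendix]{Ha} and the summary in \cite[Section 2.3]{Br}.

\begin{itemize}
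\item[(S1)] Removing spheres from $\sigma$ collapses the corresponding edges of $\Gamma(\sigma)$. We have $\sigma\notin\partial\FS$ if and only if $\Gamma(\sigma)$ has rank $n$. In this case, all vertices have degree at least three, and $M_v$ is a $3$-sphere with one hole for each half-edge at $v$.
\item[(S2)] Let $\sigma\notin\partial\FS$. Up to isotopy, the spheres in $M_v$ that do not bound balls correspond to the partitions of the half-edges at $v$ into two non-empty parts. If one part is a single half-edge, the sphere is parallel to the corresponding element of $\sigma$. The remaining partitions, taken over all $v$, correspond bijectively to the vertices of the link of $\sigma$. A set of them spans a simplex of the link unless it contains two partitions at the same vertex for which all four intersections of parts are non-empty.
\end{itemize}

\subsection{Bond thickenings}

\begin{definition}
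For $k\in\{1,2\}$, a \emph{$k$-bond} is a system $b$ of $k$ spheres such that $b$ disconnects $M$ but no proper subset of $b$ does. We set
\[
C_0=\partial\FS\qquad\text{and}\qquad C_k=C_{k-1}\cup\bigcup_{b\text{ a $k$-bond}}\st(b).
\]
\end{definition}

If $b$ is a bond, then $M-b$ has exactly two components, and every sphere of $b$ borders both. A subset of $\sigma$ disconnects $M$ if and only if deleting these edges disconnects $\Gamma(\sigma)$. So $\Gamma(\sigma)$ fails to be $2$-edge connected exactly when $\sigma$ contains a $1$-bond. It fails to be $3$-edge connected exactly when $\sigma$ contains a $1$-bond or a $2$-bond. Hence $C_1=C$ and $C_2=C'$.

\section{Graphs with 1-bonds and 2-bonds}\label{sec:bonds}

In this section, we describe the bonds compatible with a sphere system in terms of its dual graph. We then show that adding a $k$-bond preserves $C_{k-1}$.

Let $\sigma\notin\partial\FS$ and $A\subseteq E(\Gamma(\sigma))$. For $v\in\fr(A)$, let $S_v(A)$ be the sphere in $M_v$ that separates the holes belonging to $A$ from those belonging to $A^c$. Put
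\[
b(A)=\{S_v(A)\mid v\in\fr(A)\}.
\]
This is a sphere system compatible with $\sigma$. The union of the spheres $S_v(A)$ separates the spheres in $A$ from those in $A^c$.

\begin{lemma}\label{lem:dictionary}
Let $k\in\{1,2\}$, $\sigma\in\FS\setminus C_{k-1}$ and $G=\Gamma(\sigma)$. The $k$-bonds compatible with $\sigma$ are exactly the systems $b(A)$, where $A$ is a $k$-separation of $G$. In particular, a system outside $\partial\FS$ lies in $C$ if and only if its dual graph has a cut vertex.
\end{lemma}

\begin{proof}
Let $k=1$. If $A$ is a $1$-separation, then $b(A)$ is a single separating sphere. Conversely, a separating sphere $S$ compatible with $\sigma$ can be placed in the interior of some $M_v$. Let $A$ be the set of spheres of $\sigma$ on one side of $S$. The piece $M_v$ has holes on both sides of $S$, and no other piece meets both sides. So $\fr(A)=\{v\}$ and $S=S_v(A)$.

Now let $k=2$. By the first case, $G$ has no cut vertex. Let $A$ be a $2$-separation with frontier $\{v,w\}$. The spheres $S_v(A)$ and $S_w(A)$ together disconnect $M$. Neither does so alone, because $\sigma\notin C$. Suppose that they are isotopic. By (S2), both are then parallel to the same $e\in\sigma$, say with $e\in A$. So $e$ joins $v$ to $w$ and is the only edge of $A$ at either vertex. The non-empty set $A\setminus\{e\}$ then has empty frontier, which is impossible as $G$ is connected. Hence $b(A)$ is a $2$-bond.

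Conversely, let $b=\{S,T\}$ be a $2$-bond compatible with $\sigma$. Place $S$ and $T$ disjointly in the interiors of pieces $M_v$ and $M_w$. Let $A$ be the set of spheres of $\sigma$ in one of the two components of $M-b$, so that $\fr(A)\subseteq\{v,w\}$. If $v=w$, then $S$ and $T$ cut $M_v$ into three regions. Each region contains a hole, because $S$ and $T$ bound no balls and are not parallel. Adjacent regions lie in different components of $M-b$, so $\fr(A)=\{v\}$ and $v$ is a cut vertex, a contradiction. Thus $v\neq w$. As in the first case, we get $\fr(A)=\{v,w\}$, $S=S_v(A)$ and $T=S_w(A)$. Finally, neither $A$ nor $A^c$ is a single edge, since $S$ and $T$ would both be parallel to it.
\end{proof}

\begin{lemma}\label{lem:adding}
Let $k\in\{1,2\}$. If $\sigma\in C_{k-1}$ is compatible with a $k$-bond $b$, then $\sigma\cup b\in C_{k-1}$.
\end{lemma}

\begin{proof}
Replacing $\sigma$ by its face $\sigma\setminus b$, we may assume that $\sigma\cap b=\emptyset$. Then $G=\Gamma(\sigma)$ arises from $H=\Gamma(\sigma\cup b)$ by collapsing $b$. For $k=1$, the claim follows from (S1), because collapsing a separating edge preserves the rank.

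Let $k=2$ and suppose that $\sigma\cup b\notin C$. Then $H$ has rank $n$ and no cut vertex. We show that the same holds for $G$, which contradicts $\sigma\in C$ by Lemma~\ref{lem:dictionary}.

Let $H_1$ and $H_2$ be the components of $H-b$, and write the edges of $b$ as $s_1s_2$ and $t_1t_2$ with $s_i,t_i\in H_i$. We have $s_i\neq t_i$, since otherwise this vertex, which has degree at least three, would be a cut vertex of $H$. So the two edges are disjoint and $G$ has rank $n$. It is obtained from $H_1\sqcup H_2$ by identifying $s_1,s_2$ to a vertex $s$ and $t_1,t_2$ to a vertex $t$.

Each $|H_i|-s_i$ is connected, because a component missing $t_i$ would make $s_i$ a cut vertex of $H$. So $|G|-s$ is a union of two connected sets containing $t$, and hence is connected. By symmetry, so is $|G|-t$. For any other vertex $u$, the space $|G|-u$ is the image of the connected space $|H|-u$.
\end{proof}

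\section{Homotopy type of the complexes of bonds}\label{sec:nerve}

Fix $k\in\{1,2\}$. We now define the complex that plays the role of the nerve.

\begin{definition}
Let $B$ be the simplicial complex whose vertices are the $k$-bonds and whose simplices are the sets $\beta$ of $k$-bonds whose union $\bar\beta$ is a sphere system. For $\sigma\in\FS$, let
\[
B_\sigma=\{\beta\in B\mid \sigma\cup\bar\beta\in\FS\}.
\]
\end{definition}

The complex $B$ is finite-dimensional because $\FS$ is. If $\sigma\notin C_{k-1}$, then Lemma~\ref{lem:dictionary} and (S2) describe $B_\sigma$ completely. Its vertices are the bonds $b(A)$, where $A$ is a $k$-separation of $\Gamma(\sigma)$. The bonds $b(A_0),\dots,b(A_r)$ span a simplex if and only if no two of the $A_i$ cross at a vertex.

Let $T_n$ be the \emph{complex of trees}. Its vertices are the sets $A\subseteq\{1,\dots,n\}$ with $2\leq|A|\leq n-1$. Its simplices are the families in which any two sets are nested or disjoint.

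\begin{proposition}\label{prop:cone}
Let $\sigma\in C_k\setminus C_{k-1}$. If $k=2$ and $\Gamma(\sigma)$ is a $\theta$-graph, then $B_\sigma\cong T_n$. In all other cases, $B_\sigma$ is a cone.
\end{proposition}

\begin{proof}
Let $G=\Gamma(\sigma)$. Suppose first that $k=2$ and that $G$ is a $\theta$-graph with edges $0,\dots,n$. Its $2$-separations are the sets $A$ of edges with $2\leq|A|\leq n-1$. By (S2), we have $b(A)=b(A')$ if and only if $A'\in\{A,A^c\}$. So every vertex of $B_\sigma$ is represented by a unique $A$ with $0\notin A$. Two such sets cross unless they are nested or disjoint. Hence $B_\sigma\cong T_n$.

Now exclude this case. By Lemma~\ref{lem:dictionary}, $G$ has a $k$-separation $A_0$, and it has no cut vertex if $k=2$. Put $X=\fr(A_0)$. The space $|G|-X$ has at least two components, and each has all of $X$ in its closure; for $k=2$, this is (G2). As $G$ is not a $\theta$-graph when $k=2$, some component $K$ contains at least $k$ open edges. Let $A_K$ be the set of these edges. Then $\fr(A_K)=X$. By (G1), $A_K$ is contained in $A_0$ or in $A_0^c$, so $|A_K^c|\geq k$. Thus $A_K$ is a $k$-separation.

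We claim that $b(A_K)$ is a cone point of $B_\sigma$. If it is not, then some $k$-separation $A$ crosses $A_K$ at a vertex $v\in X\cap\fr(A)$. The connected set $K$ then meets edges of both $A$ and $A^c$. By (G1), it contains a vertex of $\fr(A)$, and this vertex is not $v$. For $k=1$, this is a contradiction. For $k=2$, write $X=\{v,w\}$. The set $|G|-(K\cup\{v\})$ is the union of $w$ and the other components of $|G|-X$, so it is connected. It also meets edges of both $A$ and $A^c$. So it contains a third vertex of $\fr(A)$, which is again a contradiction.
\end{proof}

The homotopy type of $T_n$ is well known. We include a proof for completeness.

\begin{lemma}[\cite{Vo,RW}]\label{lem:trees}
The complex $T_n$ is homotopy equivalent to a wedge of $(n-1)!$ spheres of dimension $n-3$.
\end{lemma}

\begin{proof}
We have $T_2=S^{-1}$, so let $n\geq3$. For $2\leq j\leq n$, let $T^j$ be the full subcomplex of $T_n$ on the sets $A$ with $n\notin A$ or $|A|\geq j$. Then $T^2=T_n$, and $T^n$ is a cone with apex $\{1,\dots,n-1\}$. One obtains $T^j$ from $T^{j+1}$ by adding the sets $A\ni n$ of size $j$, no two of which are adjacent.

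Every neighbour of such an $A$ in $T^j$ contains $A$, is disjoint from $A$, or is contained in $A\setminus\{n\}$. For $j\geq3$, the link of $A$ in $T^j$ is therefore a cone with apex $A\setminus\{n\}$. So $T^3$ is contractible. For $j=2$, we add the $n-1$ vertices $\{i,n\}$. Deleting $n$ from all sets identifies the link of each of them with $T_{n-1}$. Hence $T_n\simeq T_n/T^3$ is a wedge of $n-1$ copies of the suspension of $T_{n-1}$, and the claim follows by induction.
\end{proof}

\section{Finishing the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Fix $k\in\{1,2\}$ and consider the following subcomplexes of the join $C_k*B$:
\[
Y=\{\sigma*\beta\mid \sigma\in C_k,\ \beta\in B,\ \sigma\cup\bar\beta\in\FS\},\qquad Z=Y\cap(C_{k-1}*B).
\]
They fit into a commutative square of inclusions
\[
\begin{array}{ccc}
C_{k-1}&\hookrightarrow&C_k\\
\downarrow&&\downarrow\\
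Z&\hookrightarrow&Y.
\end{array}
\]
We apply Lemma~\ref{lem:gluing} three times.

\emph{The inclusion $C_k\hookrightarrow Y$.} Take $P=B$, $P'=\{\emptyset\}$ and $Q=C_k$. For non-empty $\beta\in B$, the star $\st(\bar\beta)$ lies in $C_k$. So $Y_\beta=\st(\bar\beta)$, which is a cone. Hence $Y$ deformation retracts onto $C_k$.

\emph{The inclusion $C_{k-1}\hookrightarrow Z$.} Take $P=B$, $P'=\{\emptyset\}$ and $Q=C_{k-1}$. For non-empty $\beta\in B$, we have $Z_\beta=\st(\bar\beta)\cap C_{k-1}$. If $\sigma\in Z_\beta$, then $\sigma\cup\bar\beta\in Z_\beta$, by applying Lemma~\ref{lem:adding} to the bonds of $\beta$ one at a time. So $Z_\beta$ is a cone, and $Z$ deformation retracts onto $C_{k-1}$.

\emph{The inclusion $Z\hookrightarrow Y$.} Take $P=C_k$, $P'=C_{k-1}$ and $Q=B$. Then $Y_\sigma=B_\sigma$. By Proposition~\ref{prop:cone}, this is contractible for all $\sigma\in C_k\setminus C_{k-1}$, unless $k=2$ and $\sigma\in\Theta$.

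For $k=1$, three maps in the square are thus homotopy equivalences, and so is the fourth. Hence $C$ deformation retracts onto $\partial\FS$.

Let $k=2$. Every $\sigma\in\Theta$ lies outside $C$, because a $\theta$-graph has rank $n$ and no cut vertex. It has dimension $n$. By Lemma~\ref{lem:trees}, $B_\sigma$ is homotopy equivalent to a wedge of $(n-1)!$ spheres of dimension $n-3=(2n-2)-n-1$. So Lemma~\ref{lem:gluing} applies with $d=2n-2$. Up to homotopy relative to $Z$, the complex $Y$ arises from $Z$ by attaching $(n-1)!$ cells of dimension $2n-2$ for each $\sigma\in\Theta$. Now $Y$ deformation retracts onto $C'$, while $Z$ deformation retracts onto $C$ and further onto $\partial\FS$. Composing the attaching maps with the retraction $Z\to\partial\FS$ gives the required complex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Attaching cells of dimension $2n-2$ produces a $(2n-3)$-connected pair, so the claim follows from Theorem~\ref{thm:cells}.
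\end{proof}

\section{Equivariance}\label{sec:equiv}

The group $\Out(F_n)$ acts on all the complexes in the square of Section~\ref{sec:finish}. We finish with a counterpart of \cite[Theorem 9.1]{Br}. For $k=2$, the elements of $\Theta$ are the simplices of least dimension in $C'\setminus C$. Indeed, a graph of rank $n$ without cut vertices has at least two vertices, with equality only for a $\theta$-graph. Hence
\[
Z_\Theta=Z\cup\bigcup_{\sigma\in\Theta}\sigma*B_\sigma
\]
is a subcomplex of $Y$.

\begin{proposition}
The inclusion $\partial\FS\hookrightarrow C$ is an $\Out(F_n)$-homotopy equivalence. For $k=2$, so are the inclusions $C\hookrightarrow Z$, $Z_\Theta\hookrightarrow Y$ and $C'\hookrightarrow Y$. The relative homology of $(C',\partial\FS)$ is concentrated in degree $2n-2$, and there is an isomorphism of $\Out(F_n)$-modules
\[
H_{2n-2}(C',\partial\FS)\cong\bigoplus_{\sigma\in\Theta}H_n(\sigma,\partial\sigma)\otimes\widetilde H_{n-3}(B_\sigma).
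\]
\end{proposition}

\begin{proof}
In each cone used in Section~\ref{sec:finish}, the cone points span a non-empty simplex. Contracting linearly to its barycentre is equivariant for the stabiliser of the simplex $\sigma$ or $\beta$ that indexes the cone. So in the proof of Lemma~\ref{lem:gluing}, both the complex that is added and the subcomplex along which it is glued are contractible equivariantly for this stabiliser. The former therefore deformation retracts equivariantly onto the latter. Choosing these retractions for one simplex in each orbit and translating them proves the first two assertions. It follows that $H_*(C',\partial\FS)\cong H_*(Z_\Theta,Z)$ as $\Out(F_n)$-modules. By excision, this is the direct sum over $\sigma\in\Theta$ of the groups $H_*(\sigma*B_\sigma,\partial\sigma*B_\sigma)$, and Lemma~\ref{lem:trees} gives the formula.
\end{proof}

\end{document}
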